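\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\classS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}

\title[Deficient and asymptotic values]{On deficient and asymptotic values \\ of finite-type functions of finite order}
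\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevanlinna asked whether every deficient value of a meromorphic function is asymptotic. We study this question for functions of finite order with only finitely many critical and asymptotic values.

We show that the answer is negative even for entire functions with two singular values, and that the non-asymptotic value can have deficiency arbitrarily close to $1$. More generally, every finite list of deficiencies that are less than $1$ and have sum less than $2$ is realized by a function of this class with no asymptotic values at all. There is a corresponding statement for entire functions. In both cases, the condition on the sum is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{deficiency} of a value $a\in\Ch$ for a transcendental meromorphic function $f\colon\C\to\Ch$ is
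\[
 \delta(a,f):=\liminf_{r\to\infty}\frac{m(r,a,f)}{T(r,f)}=1-\limsup_{r\to\infty}\frac{N(r,a,f)}{T(r,f)}\in[0,1],
\]
where $m$, $N$ and $T$ are the proximity, counting and characteristic functions \cite{GO}. The value $a$ is \emph{deficient} if $\delta(a,f)>0$, and the sum of all deficiencies is at most $2$.

In the simplest examples, such as $e^z$, a deficient value $a$ is also \emph{asymptotic}: $f$ tends to $a$ along a path to infinity. Nevanlinna \cite{Ne} asked whether this is always so. Meromorphic counterexamples go back to Teichm\"uller \cite{Te} and Schwartz \cite{Sch}, and Hayman \cite{Ha} found an entire one of infinite order. Arakelyan \cite{Ar} constructed entire functions of finite order with infinitely many deficient values, of which only finitely many can be asymptotic. In the other direction, if $f$ has finite order and deficiency sum $2$, then every deficient value is asymptotic. This is due to Edrei and Fuchs \cite{EF1} for entire functions and to Drasin \cite{Dr2} in general.

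Let $S(f)\subset\Ch$ be the set of \emph{singular values} of $f$, that is, the closure of the set of critical and asymptotic values. We consider the \emph{Speiser class} of functions of finite type,
\[
 \classS:=\{f\colon\C\to\Ch\text{ transcendental, meromorphic}\colon S(f)\text{ is finite}\}.
\]
Every deficient value is singular (Lemma~\ref{lem:regular}), so Arakelyan's functions do not belong to $\classS$.

\begin{question}[Nevanlinna's question in finite type]\label{q:main}
Let $f\in\classS$ be entire and of finite order. Is every deficient value of $f$ asymptotic?
\end{question}

A positive answer would follow from a conjecture of Eremenko and Lyubich \cite[p.~1009]{EL}. They suggested that an entire function in $\classS$ has a finite asymptotic value whenever it is bounded on a set of positive lower logarithmic density. That conjecture was disproved by Bishop \cite{Bi1,Bi2}, and again by Epstein and Rempe-Gillen \cite[Section~4]{ER}. However, a deficient value requires much more: on \emph{every} large circle, $f$ must approach the value at a rate comparable to its own growth. The example in \cite{ER}, for instance, is a Poincar\'e function, and has no finite deficient value by a theorem of Eremenko and Sodin \cite{ES}.

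We show that the answer is negative, with the smallest possible number of singular values.

\begin{thm}[Counterexamples with two singular values]\label{thm:two}
For every sufficiently large integer $p$, there is an entire function $f$ of order $p$ that has no finite asymptotic value, has critical values $0$ and $1$ only, and satisfies
\[ \delta(0,f)\geq 1-\frac{4}{p}. \]
\end{thm}

\subsection*{Prescribing deficiencies}
The \emph{inverse problem} of value-distribution theory asks for a function with given deficiencies. It was solved by Drasin \cite{Dr1}, and in finite order, apart from the case of a deficiency equal to $1$, by Eremenko \cite{Er}. For finitely many values, it had been solved earlier by Gol'dberg within the class $\classS$, using Riemann surfaces with logarithmic ends over the deficient values \cite[Chapter~7]{GO}. Our main result shows that these ends can be dispensed with.

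\begin{thm}[Deficiencies and asymptotic values]\label{thm:main}
Let $a_1,\dots,a_q\in\Ch$ be distinct, and let $\delta_1,\dots,\delta_q\in(0,1]$ satisfy $\sum\delta_j<2$. Let $A$ be any subset of $\{a_1,\dots,a_q\}$ that contains $a_j$ if $\delta_j=1$.

Then, for every sufficiently large integer $p$, there is $f\in\classS$ of order $p$ such that
\begin{enumerate}[\normalfont(a)]
\item $\delta(a_j,f)=\delta_j$ for all $j$, and $f$ has no other deficient values;
\item the set of asymptotic values of $f$ is $A$;
\item $f$ omits $a_j$ if $\delta_j=1$.
\end{enumerate}
\end{thm}

Together with the theorems of Edrei--Fuchs and Drasin quoted above, this gives a complete description in the two main cases.

\begin{cor}[When deficiencies force an asymptotic value]\label{cor:iff}
Let $a_1,\dots,a_q\in\C$ be distinct, and let $\delta_1,\dots,\delta_q\in(0,1)$.
\begin{enumerate}[\normalfont(a)]
\item These are the finite deficient values and deficiencies of a finite-order entire function in $\classS$ without finite asymptotic values if and only if $\sum\delta_j<1$.
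\item They are the deficient values and deficiencies of a finite-order function in $\classS$ without asymptotic values if and only if $\sum\delta_j<2$.
\end{enumerate}
\end{cor}

\subsection*{Earlier work}
Gol'dberg constructed several meromorphic functions with non-asymptotic deficient values; see \cite[Chapter~5]{GO} and \cite[Section~1.4]{EOS}. We believe that these include one with finitely many singular values, contrary to an expectation of Teichm\"uller. Hence we claim no priority for the mere existence of a \emph{meromorphic} example in $\classS$. We know of no earlier entire example of finite order in $\classS$, and of no example in $\classS$ with prescribed deficiencies.

Our proof starts from $\exp(-z^p)$ and cuts its tracts, one at a time and at widely separated scales, by zeros and poles of very high order. Each cut affects only a proportion $O(\log p/p)$ of the characteristic. Two further steps adapt known ideas. Changing values sector by sector is a quasiconformal modification of the kind used by Drasin \cite{Dr1}. Lemma~\ref{lem:tiles} is a simple relative of Bishop's folding \cite{Bi1} and of the interpolation of Burkart and Lazebnik \cite{BL}. As in \cite[Section~4]{ER}, we control the effect of these modifications by showing that the relevant preimages have finite cylindrical area.

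\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects three classical tools. In Section~\ref{sec:model}, we construct a quasiregular model with singular values $0$, $1$ and $\infty$. Its growth is determined in Section~\ref{sec:growth}, where we prove Theorem~\ref{thm:two}. Section~\ref{sec:prescribing} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:comments}, we discuss topological invariance and the cases that remain open.

\subsection*{Basic notation}
We write $\D$ for the unit disc, $\HH$ for the \emph{left} half-plane and $\C^*=\C\setminus\{0\}$. The chordal distance, normalized to be at most $1$, is denoted by $[a,b]$. Up to a bounded term, $m(r,a,f)$ is the mean of $-\log[f,a]$ over $\{|z|=r\}$. The \emph{cylindrical area} of a set is its area for the metric $|dz|/|z|$. We write $x\asymp y$ if $x/y$ is bounded above and below by positive constants.

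\section{Quasiregular maps and proximity functions}\label{sec:prelim}

A \emph{quasiregular} map $g\colon\C\to\Ch$ is a meromorphic function precomposed with a quasiconformal homeomorphism of $\C$. We denote its complex dilatation by $\mu_g$. Its critical points are those where it is not locally injective. Critical and asymptotic values are unchanged by the precomposition, and $g$ is a covering over every domain that contains no such value.

The following is the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, \S6]{LV}, combined with the measurable Riemann mapping theorem.

\begin{prop}[Straightening]\label{prop:straight}
Let $g\colon\C\to\Ch$ be quasiregular, with
\[ \int_{|z|>1}\frac{|\mu_g(z)|}{|z|^2}\,dx\,dy<\infty. \]
Then $g=f\circ\phi$, where $f$ is meromorphic, $\phi$ is quasiconformal and $\phi(z)/z\to1$ as $z\to\infty$.
\end{prop}

We call such an $f$ a \emph{straightening} of $g$. Next we recall the lemma on small arcs \cite[Lemma~III]{EF2}.

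\begin{lem}[Small arcs]\label{lem:arcs}
Let $f$ be transcendental meromorphic and $a\in\Ch$. For all large $r$ and all measurable $E\subset[0,2\pi]$,
\[ \int_E\log\frac{1}{[f(re^{i\theta}),a]}\,d\theta\leq\const\cdot T(2r,f)\,|E|\Bigl(1+\log^+\frac1{|E|}\Bigr). \]
\end{lem}

The last tool is a special case of a theorem of Collingwood and Selberg \cite{Se}.

\begin{lem}[Regular values]\label{lem:regular}
If $a\notin S(f)$, then $m(r,a,f)=O(1)$.
\end{lem}
\begin{proof}
We may assume that $a=0$ and $S(f)\cap\D=\emptyset$. Let $z_i$ be the zeros of $f$, and put $\rho_i=1/|f'(z_i)|$. By Koebe's theorems, the discs $D(z_i,\rho_i/4)$ are pairwise disjoint, and
\[ \log^+\frac{1}{16|f(z)|}\leq\sum_i\log^+\frac{\rho_i}{8|z-z_i|}. \]
If the $i$-th term does not vanish on a large circle $\{|z|=r\}$, then its mean there is $O(\rho_i/r)$, and $D(z_i,\rho_i/4)$ contains an arc of the circle of length at least $\rho_i/8$. These arcs are disjoint, so the corresponding $\rho_i$ have sum $O(r)$.
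\end{proof}

\section{The model: Cutting the tracts}\label{sec:model}

\subsection*{A single cut}
For an integer $p\geq3$ and $\gamma>0$, put $s:=1+\gamma/p$ and
\[ F(\zeta):=(1-\zeta)\exp\Bigl(\sum_{n=1}^{p-1}\frac{\zeta^n}{n}-\frac{\zeta^p}{\gamma}\Bigr),\qquad v:=\log|F|. \]
Direct calculation gives
\begin{equation}\label{eq:Fder}
 \frac{\zeta F'(\zeta)}{F(\zeta)}=-\frac{p}{\gamma}\,\zeta^p\,\frac{s-\zeta}{1-\zeta},
\end{equation}
and, for $e^{i\theta}\neq1$,
\begin{equation}\label{eq:vint}
 v(re^{i\theta})=-\frac{r^p\cos p\theta}{\gamma}-\re\int_0^r\frac{e^{ip\theta}x^{p-1}}{1-xe^{i\theta}}\,dx.
\end{equation}
Moreover, with single-valued logarithms,
\begin{equation}\label{eq:Fexp}
\begin{aligned}
 \log F(\zeta)&=-s\zeta^p/\gamma+O(\zeta^{p+1})&&(\zeta\to0),\\
 \log\bigl(F(\zeta)/\zeta\bigr)&=-\zeta^p/\gamma+O(\zeta^{p-1})&&(\zeta\to\infty).
\end{aligned}
\end{equation}

\begin{lem}[The basic function]\label{lem:F}
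For every sufficiently large $p$, there is $\gamma\in(0,3)$ such that:
\begin{enumerate}[\normalfont(a)]
\item $F(s)=-1$;
\item if $\arg\zeta=n\pi/p$ and $2p\nmid n$, then $(-1)^{n+1}v(\zeta)\geq|\zeta|^p/12$;
\item for all $r>0$,
\[ \frac1{2\pi}\int_0^{2\pi}\bigl|\gamma v(re^{i\theta})+r^p\cos p\theta\bigr|\,d\theta\leq\eta r^p, \]
where $\eta=C_0\log p/p$ and $C_0$ is an absolute constant.
\end{enumerate}
\end{lem}
\begin{proof}
We have $F(s)<0$ and
\[ v(s)=\log\gamma+\Bigl(\sum_{n<p}\frac1n-\log p\Bigr)+\sum_{n<p}\frac{s^n-1}{n}-\frac{s^p}{\gamma}. \]
This tends to $-\infty$ as $\gamma\to0$. For $\gamma=3$, the first two terms are positive. As $p\to\infty$, the third tends to $\int_0^3(e^x-1)\,dx/x>3+\frac94+\frac32$, while $s^p/3\to e^3/3<6.7$. So $v(s)>0$ for $\gamma=3$ and large $p$, and (a) follows by continuity.

For (b), put $\theta=n\pi/p$. The real part of $1/(1-xe^{i\theta})$ is negative only if $b:=x\cos\theta-1>0$. In that case $x>1$ and $|\sin\theta|\geq2/p$, and the real part is
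\[ -\frac{b}{b^2+x^2\sin^2\theta}\geq-\frac{1}{2|\sin\theta|}\geq-\frac p4. \]
By \eqref{eq:vint}, $(-1)^{n+1}v(re^{i\theta})\geq r^p/3-r^p/4$.

Finally, the mean of $1/|1-xe^{i\theta}|$ over $\theta$ is $O(1+\log^+(1/|1-x|))$. Insert this into \eqref{eq:vint} and treat the ranges $|1-x|\geq1/p$ and $|1-x|<1/p$ separately. Each contributes $O(r^p\log p/p)$, which proves (c).
\end{proof}

From now on, $p$ and $\gamma$ are as in the lemma, and constants other than $C_0$ may depend on them.

\subsection*{Gluing infinitely many cuts}
For $n\in\Z/2p\Z$, let $\ell_n$ be the ray $\{\arg z=n\pi/p\}$. Let $W_n$ be the closed wedge between $\ell_n$ and $\ell_{n+1}$, and $\Sigma_n\supset\ell_n$ the open sector between $\ell_{n-1}$ and $\ell_{n+1}$. Fix a non-empty set $\cut\subset\Z/2p\Z$, which indexes the rays to be cut. Let $n_1,n_2,\dots$ run through $\cut$ periodically, and put $\eps_k:=(-1)^{n_k}$ and $A_k:=s^{-k}$.

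We shall choose even integers $M_k$ inductively. Given these, define $c_k\in\ell_{n_k}$, $R_k$ and $N_k$ by
\[ |c_k|^p=M_k/A_k,\qquad R_k=|c_k|^{1/2},\qquad N_k=\sum_{j<k}\eps_jM_j. \]
Set $G_0(z):=\exp(-z^p/\gamma)$ and, for $k\geq1$,
\[ G_k(z):=F(\zeta)^{\eps_kM_k}\Bigl(\frac{\zeta}{s}\,e^{1-\zeta/s}\Bigr)^{N_k},\qquad\zeta=z/c_k. \]
Then $G_k(sc_k)=1$, and by \eqref{eq:Fder},
\begin{equation}\label{eq:Gder}
 \frac{zG_k'(z)}{G_k(z)}=(s-\zeta)\Bigl(\frac{N_k}{s}-\frac{p}{\gamma}\cdot\frac{\eps_kM_k\zeta^p}{1-\zeta}\Bigr).
\end{equation}

Suppose that $M_1,\dots,M_{k-1}$ have been chosen, and let $M_k\to\infty$. Note that $\eps_kM_k\zeta^p=A_kz^p$ and $sA_k=A_{k-1}$. By \eqref{eq:Fexp}, on $\{R_k/2\leq|z|\leq4R_k\}$ \emph{both} $G_{k-1}$ and $G_k$ have the form
\[ z^{N_k}\exp\bigl(-A_{k-1}z^p/\gamma+O(R_k^{p-1})\bigr), \]
with holomorphic error terms. Hence $G_{k-1}/G_k=e^{d_k}$ there, where $d_k$ is holomorphic and $d_k=O(R_k^{p-1})$. Fix a smooth function $\chi$ that equals $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$, and define
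\[
 g(z):=\begin{cases}G_0(z),&|z|\leq R_1,\\
 G_k(z)\exp\bigl(\chi(|z|/R_k)\,d_k(z)\bigr),&R_k\leq|z|\leq R_{k+1}.\end{cases}
\]
We call $\{R_k\leq|z|\leq2R_k\}$ the $k$-th \emph{gluing annulus}. Locally, we can write
\begin{align}
 \log g(z)&=\eps_kM_k\log F(z/c_k)+w(z)&&(R_k\leq|z|\leq R_{k+1}),\label{eq:range}\\
 \log g(z)&=-A_{k-1}z^p/\gamma+w(z)&&(R_k\leq|z|\leq2R_k).\label{eq:glue}
\end{align}
In both cases, Cauchy's estimates show that the error term satisfies
\[ |\re w|+|z|\,|Dw|+|z|^2|D^2w|\leq C_k|z|^{p-1}, \]
where $C_k$ does not depend on $M_k,M_{k+1},\dots$. We may assume that $C_k\geq M_1+\dots+M_{k-1}$ and, for $k\geq 2$, that $C_k\geq|c_{k-1}|$. Now choose $M_k$ so large that
\begin{equation}\label{eq:choice}
 C_k\leq\sigma2^{-k}A_kR_k\qquad\text{and}\qquad R_k\geq e^{k^2}/\sigma,
\end{equation}
where $\sigma>0$ is a sufficiently small constant. Put
\[ \tau(r):=A_kr^p\qquad(R_k\leq r<R_{k+1}). \]
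The errors in \eqref{eq:range} and \eqref{eq:glue} are then at most $\sigma2^{-k}\tau(|z|)$. Also $\tau(2r)\asymp\tau(r)$ and $\log\tau(r)/\log r\to p$.

\subsection*{Mapping properties}
Let $K:=\{|w|<1/2\}\cup[0,1]$. When we consider the ray $\ell_n$ or the sector $\Sigma_n$, we write $g^{\pm1}$ for $g^{(-1)^n}$.

\begin{prop}[Properties of the model]\label{prop:model}
The map $g$ is quasiregular. It is meromorphic outside the gluing annuli, and $|\mu_g|\leq2^{-k}$ on the $k$-th of these. Furthermore:
\begin{enumerate}[\normalfont(a)]
\item The critical points of $g$ are $0$ and the points $sc_k$, where $g=1$, and the points $c_k$. The latter are zeros ($n_k$ even) or poles ($n_k$ odd) of order $M_k$. There are no other zeros or poles.
\item $g^{\pm1}(\ell_n)\subset K$. If $n\notin\cut$, then $g^{\pm1}\to0$ along $\ell_n$.
\item $g$ has no asymptotic value in $\C^*$.
\item Every component $\Omega$ of $\{|g|\neq1\}$ lies in a sector $\Sigma_n$ such that $|g^{\pm1}|<1$ on $\Omega$. If $n=n_k$, then $\Omega$ does not meet both of the circles $\{|z|=R_k\}$ and $\{|z|=R_{k+1}\}$.
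\item If $n\in\cut$, then $\Omega$ is bounded and contains exactly one point $c_k$, and $g^{\pm1}=e^\psi$ for a homeomorphism $\psi\colon\Omega\setminus\{c_k\}\to\HH/2\pi iM_k\Z$. If $n\notin\cut$, then $g^{\pm1}=e^\psi$ for a homeomorphism $\psi\colon\Omega\to\HH$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:glue}, $g$ is a local diffeomorphism on the $k$-th gluing annulus, with the stated dilatation. For $|z|\geq R_k$, the second term in the last factor of \eqref{eq:Gder} has modulus at least $\const\cdot A_k|z|^{p-1}$. By \eqref{eq:choice}, this exceeds $2|N_k|$. So the factor does not vanish, and (a) follows. Note that $sc_k$ is a simple critical point.

We turn to (b), which is clear for $|z|\leq R_1$. Let $z\in\ell_n$ and $R_k\leq|z|\leq R_{k+1}$. If $n\neq n_k$, then $\log|g^{\pm1}(z)|\leq-A_k|z|^p/13$ by Lemma~\ref{lem:F}(b) and \eqref{eq:range}. If $n=n_k$, the same bound holds in the gluing annulus by \eqref{eq:glue}. Beyond this annulus, $g^{\pm1}$ is real and non-negative on $\ell_n$, because $M_k$ is even. By \eqref{eq:Gder}, it decreases to $0$ at $c_k$, increases to $1$ at $sc_k$, and then decreases again. This proves (b). It also shows that $sc_k$ is the only point of this segment of $\ell_{n_k}$ where $|g|=1$.

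Suppose that $g$ tends to a value in $\C^*$ along a path to infinity. Then a continuous branch of $\log g$ converges along the path. For large $k$, take a subarc that crosses the $k$-th gluing annulus. By \eqref{eq:glue}, it meets none of the rays, so it lies in one wedge. By \eqref{eq:glue} again, the values of $\log g$ at its endpoints differ by at least $\const\cdot\tau(R_k)$. This contradiction proves (c).

By (b), $|g|\geq1$ on the odd rays and $|g|\leq1$ on the even ones. This gives the first claim in (d). By (a), $g^{\pm1}$ has no poles in $\Sigma_n$, so it satisfies the maximum principle there. Suppose that $n=n_k$ and that $\Omega$ meets both circles. On each of them, a constant multiple of $\log|g|$ is $C^1$-close to $-\cos p\theta$, by \eqref{eq:glue}. So the part of the circle in $\Sigma_n$ where $|g^{\pm1}|<1$ is a single arc, which meets $\ell_n$. Hence $\Omega$ contains the segments of $\ell_n$ on both sides of $sc_k$. Joining them in $\Omega$, we obtain a Jordan curve in $\Omega\cup\{sc_k\}$ that follows $\ell_n$ near $sc_k$. As $sc_k$ is a simple critical point, there are points with $|g^{\pm1}|>1$ on both sides of this curve. This contradicts the maximum principle, and (d) is proved.

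By (a) and (c), $g^{\pm1}$ is a covering of $\D\setminus\{0\}$ on the complement of its zeros in $\Omega$. If $n\in\cut$, then $\Omega$ is bounded by (d), so the covering is finite and $\Omega$ contains exactly one zero. If $n\notin\cut$, then $\Omega$ contains no zero and is simply connected by the maximum principle, so the covering is universal. This proves (e).
\end{proof}

\section{Growth and cylindrical area}\label{sec:growth}

\subsection*{Limit functions}
Put $u_r(z):=\log|g(rz)|/\tau(r)$. Let $R_k\leq r<R_{k+1}$ and $c=c_k/r$. By \eqref{eq:range},
\[ u_r(z)=\eps_k|c|^pv(z/c)+o(1)\qquad(r\to\infty), \]
uniformly on compact subsets of $\C^*$, together with two derivatives. By \eqref{eq:Fexp}, this remains true where $|rz|$ passes $R_k$ or $R_{k+1}$. So every sequence $r\to\infty$ has a subsequence along which $u_r$ converges to a function $V$ of one of two kinds:
\begin{enumerate}[(i)]
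\item $V(z)=(-1)^n|c|^pv(z/c)$, where $n\in\cut$ and $c\in\ell_n$;
\item $V(z)=-\re z^p/\gamma$ or $V(z)=-s\re z^p/\gamma$.
\end{enumerate}
The convergence is locally uniform on $\C^*$, except at $c$ in case (i). Let $\V$ be the set of all such limits. In case (i), Lemma~\ref{lem:F}(c) gives
\begin{equation}\label{eq:close}
 \frac1{2\pi}\int_0^{2\pi}|\gamma V(e^{i\theta})+\cos p\theta|\,d\theta\leq\eta.
\end{equation}
In particular, every $V\in\V$ is non-zero almost everywhere on the unit circle, since it is real-analytic away from $c$.

\begin{lem}[Finite cylindrical area]\label{lem:area}
For every $C>0$, the set
\[ Y_C:=\{z\colon |z|\geq1\text{ and }|\log|g(z)||\leq C\} \]
has finite cylindrical area.
\end{lem}
\begin{proof}
Let $r$ be large, let $c$ be as above, and put
\[ X:=\{1\leq|z|\leq2\colon|u_r(z)|\leq C/\tau(r)\}. \]
This set stays at a definite distance from $c$. So the second derivatives of $u_r$ are bounded on a definite neighbourhood of $X$, independently of $r$. By \eqref{eq:Gder} and \eqref{eq:glue}, we have $|\nabla u_r(z)|\geq\const\cdot\min(1,|z-sc|)$ on $X$.

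For small $\rho$, cover $X\setminus D(sc,\rho)$ by $O(\rho^{-2})$ squares whose side is a small fixed multiple of $\rho$. Throughout each square that meets this set, one partial derivative of $u_r$ has modulus at least $\const\cdot\rho$. Hence the part of $X$ in the square has area $O(1/\tau(r))$. Taking $\rho=\tau(r)^{-1/4}$, we find that $X$ has area $O(\tau(r)^{-1/2})$. These bounds are summable over $r=2^j$.
\end{proof}

\subsection*{The characteristic}
By Propositions~\ref{prop:straight} and~\ref{prop:model}, $g$ has a straightening $f_0$. For $V\in\V$ of the first kind, put
\[ N(V):=|c|^p\log^+\frac1{|c|}\leq\frac1{ep}. \]
Set $N_0(V):=N(V)$ if $n$ is even and $N_\infty(V):=N(V)$ if $n$ is odd. In all other cases, including functions of the second kind, set these quantities to zero. Finally, let
\[ T(V):=\frac1{2\pi}\int_0^{2\pi}V^+(e^{i\theta})\,d\theta+N_\infty(V). \]

\begin{lem}[Growth of the model]\label{lem:T}
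We have $T(r,f_0)\asymp\tau(r)$. If $u_r\to V$ along a sequence $r\to\infty$, then along this sequence
\[ \frac{T(r,f_0)}{\tau(r)}\to T(V)\qquad\text{and}\qquad\frac{N(r,0,f_0)}{\tau(r)}\to N_0(V). \]
\end{lem}
\begin{proof}
Let $R_k\leq r<R_{k+1}$. By \eqref{eq:choice}, the zeros and poles that correspond to $c_1,\dots,c_{k-1}$ contribute $O(C_k\log r)=o(\tau(r))$ to the counting functions. Since $M_k=|c_k/r|^p\tau(r)$, the point $c_k$ contributes $(N_0(V)+o(1))\tau(r)$ to $N(r,0,f_0)$, and $(N_\infty(V)+o(1))\tau(r)$ to $N(r,\infty,f_0)$.

On circles whose radii stay away from the numbers $|c_k|$ by a fixed factor, $\log|f_0|=O(\tau)$. As $T(r,f_0)$ is increasing, it follows that $T(r,f_0)=O(\tau(r))$ for all $r$. Now $\log^+|f_0(re^{i\theta})|/\tau(r)\to V^+(e^{i\theta})$ almost everywhere, and these functions are uniformly integrable by Lemma~\ref{lem:arcs}. So their means converge. Finally, $T(V)\geq(1/\pi-\eta)/\gamma>0$ for all $V\in\V$, by \eqref{eq:close}.
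\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\cut$ consist of the even residues. Then $f_0$ is entire, and it has order $p$ by Lemma~\ref{lem:T}. By Proposition~\ref{prop:model}, its critical values are $0$ and $1$, it has no asymptotic value in $\C^*$, and all components of $\{|f_0|<1\}$ are bounded. So $0$ is not asymptotic either. Since $\gamma<3$ and $3\pi/e<4$, for large $p$ we obtain
\[ 1-\delta(0,f_0)=\sup_{V\in\V}\frac{N_0(V)}{T(V)}\leq\frac{3}{ep\,(1/\pi-\eta)}\leq\frac4p.\qedhere \]
\end{proof}

\section{Prescribing the deficiencies}\label{sec:prescribing}

We shall assign one of the values $a_j$ to each ray $\ell_n$. This produces deficiencies that are somewhat too large, and the following lemma lets us lower them without leaving the class $\classS$.

\begin{lem}[Slowing down the exponential]\label{lem:tiles}
Let $L\geq1$ be an integer. For $t\in[1/L,1]$, there are quasiregular maps $P_t\colon\C\to\C$, with dilatation bounded in terms of $L$ only, such that $P_1=\exp$ and:
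\begin{enumerate}[\normalfont(a)]
\item $P_t(\omega)=e^\omega$ for $\re\omega\geq0$, $P_t(\omega)=e^{t(\omega+2)-2}$ for $\re\omega\leq-2$, and $P_t(\HH)\subset\D$;
\item $P_t$ has no critical value other than $-1/2$, and no asymptotic value in $\C^*$;
\item if $M$ and $tM$ are integers, then $P_t$ is $2\pi iM$-periodic.
\end{enumerate}
\end{lem}
\begin{proof}
For $1\leq l\leq L$, we first define a \emph{tile}. This is a quasiregular map of the rectangle $[-1,0]\times[0,2\pi l]$ into $\overline\D$ that equals $e^\omega$ on the top, bottom and right sides, and sends $-1+iy$ to $e^{-1+iy/l}$.

For $l=1$, we use $e^\omega$. For $l\geq2$, consider the Blaschke product
\[ B(\xi)=\frac{2\xi^l-1}{2-\xi^l}, \]
whose only critical value in $\D$ is $-1/2$. The component of $\{|B|<1/e\}$ containing $2^{-1/l}$ is mapped univalently. Remove it from $\overline\D$, and slit the remainder along the real segment $[x_0,1]$ that $B$ maps onto $[1/e,1]$. The result is a quadrilateral with analytic sides and right angles, and $B$ has no critical points on its boundary. The required boundary values determine a homeomorphism from the boundary of the rectangle to that of the quadrilateral, which is a diffeomorphism on each side. Extend it to a bi-Lipschitz map and compose with $B$.

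Let $y_m=2\pi\lfloor m/t\rfloor$ for $m\in\Z$. On each rectangle $[-1,0]\times[y_m,y_{m+1}]$, define $P_t$ by translating the tile of the appropriate height. Then $P_t(-1+iy)=e^{-1+i\lambda(y)}$, where $\lambda$ is piecewise linear with $\lambda(y_m)=2\pi m$. The slopes of $\lambda$ lie in $[1/L,1]$, and $|\lambda(y)-ty|\leq2\pi$. For $-2\leq x\leq-1$, put
\[ P_t(x+iy):=\exp\bigl(x+i(x+2)\lambda(y)-i(x+1)ty\bigr). \]
The exponent is a bi-Lipschitz map of the strip, with constants depending only on $L$. Elsewhere, $P_t$ is given by (a). The pieces fit together locally injectively, so (a), (c) and the claim about critical values hold.

Every tile is crossed from left to right by an arc on which $\arg P_t=0$, namely its bottom side. It is also crossed by an arc on which $\arg P_t=\pi/2$, namely a lift of the segment from $i/e$ to $i$. Both arcs extend to curves that cross the plane from left to right, stay within a bounded distance of a horizontal line, and have $\arg P_t$ constant. A path to infinity on which $P_t$ has a limit in $\C^*$ has bounded real part. So it would meet infinitely many curves of each kind, which is impossible.
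\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add two further points $a_j\notin A$ to the list, with $\delta_j=0$. Thus we may assume that $q\geq3$ and that some $\delta_j$ vanish.

\smallskip\noindent\emph{Step 1: Labelling the rays.}
We give each ray $\ell_n$ a label $j(n)\in\{1,\dots,q\}$, so that adjacent rays have different labels.

Suppose first that all $\delta_j<1$. Choose $x_j\in(\delta_j,1)$ with $\sum x_j=2$, and integers $\nu_j$ with $|\nu_j-x_jp|<1$ and $\sum\nu_j=2p$. For large $p$, we have $\nu_j\leq p-1$. Write down the label $1$ exactly $\nu_1$ times, then the label $2$ exactly $\nu_2$ times, and so on. Assign the entries of this list to the rays with $n=0,2,\dots,2p-2,1,3,\dots,2p-1$, in this order. Adjacent rays correspond to entries at least $p-1$ places apart, so their labels differ.

Otherwise exactly one deficiency equals $1$, say $\delta_1=1$. Give all odd rays the label $1$. For $j\geq2$, choose $x_j>\delta_j$ with sum $1$, and give the label $j$ to $\nu_j$ of the even rays, where $|\nu_j-x_jp|<1$.

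Let $\cut:=\{n\colon a_{j(n)}\notin A\}$, and let $g$, $f_0$ and $\V$ be as in Sections~\ref{sec:model} and~\ref{sec:growth}. For $V\in\V$, define
\[ m_j(V):=\sum_{n\colon j(n)=j}\frac1{2\pi}\int_{e^{i\theta}\in\Sigma_n}\bigl((-1)^{n+1}V(e^{i\theta})\bigr)^+d\theta,
 \qquad\kappa_j:=\inf_{V\in\V}\frac{m_j(V)}{T(V)}. \]
For $V=-\re z^p$, each term of the sum equals $1/(\pi p)$. So \eqref{eq:close} shows that, if $\delta_j<1$,
\[ \kappa_j\geq\frac{\nu_j/(\pi p)-\eta}{1/\pi+\eta+3/(ep)}. \]
The right-hand side tends to $x_j$ as $p\to\infty$. Hence $\kappa_j>\delta_j$ for all large $p$, and we fix such a $p$. Put $t_j:=\delta_j/\kappa_j$ if $0<\delta_j<1$, and $t_j:=1$ otherwise. Choose $L$ such that all $t_j\geq1/L$.

\smallskip\noindent\emph{Step 2: Lowering the proximity.}
We modify $g$ on each component $\Omega\subset\Sigma_n$ of $\{|g|\neq1\}$. Let $j=j(n)$, and let $\psi$ be as in Proposition~\ref{prop:model}(e). If $\delta_j>0$, define $\tilde g$ on $\Omega$ by
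\[ \tilde g^{\pm1}:=\tfrac14P_t(\psi+\log4). \]
Here $t=t_j$ if $n\notin\cut$, and $t=\lceil t_jM_k\rceil/M_k$ if $c_k\in\Omega$. In the latter case, the map is well defined by Lemma~\ref{lem:tiles}(c), and extends to $c_k$ with local degree $tM_k$.

If $\delta_j=0$, then $n\in\cut$ and $\Omega$ contains a point $c_k$. Fix a quasiconformal homeomorphism $\beta$ of $\D$ that is the identity for $|w|\geq1/4$ and equals $w+1/8$ near $0$. Put $\tilde g^{\pm1}:=\beta\circ g^{\pm1}$ on $\Omega$ if $\lfloor\log_2k\rfloor$ is odd, and $\tilde g:=g$ if it is even.

In all cases, the map is changed only where $|g^{\pm1}|<1/4$, and there $|\tilde g^{\pm1}|<1/4$. Setting $\tilde g=g$ on $\{|g|=1\}$, we obtain a quasiregular map with $\tilde g^{\pm1}(\ell_n)\subset K$. Its critical values lie in $\{0,\infty,1,\pm1/8,\pm8\}$.

Suppose that $\tilde g$ has a limit along a path to infinity. The limit does not have modulus $1$, by Proposition~\ref{prop:model}(c). So the path eventually lies in an unbounded component $\Omega\subset\Sigma_n$, and $n\notin\cut$. By Lemma~\ref{lem:tiles}(b), $\tilde g^{\pm1}\to0$ along the path. Conversely, $\tilde g^{\pm1}\to0$ along $\ell_n$ for every $n\notin\cut$.

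\smallskip\noindent\emph{Step 3: Changing the values.}
For each label $j$, choose an increasing piecewise linear map
\[ \vartheta_j\colon\Bigl[-\frac\pi3,\frac\pi3\Bigr]\to\Bigl[\frac{2\pi j}q-\frac{\pi}{2q},\frac{2\pi j}q+\frac{\pi}{2q}\Bigr] \]
with $\vartheta_j(\theta)=2\pi j/q+\theta$ near $0$. Choose a quasiconformal homeomorphism $\Psi$ of $\Ch$ with $\Psi(e^{2\pi ij/q})=a_j$ that is conformal near the points $e^{2\pi ij/q}$ and $\frac97e^{2\pi ij/q}$. Put $a_j':=\Psi(\frac97e^{2\pi ij/q})$.

The wedge $W_n$ is bounded by an even ray with some label $j$ and an odd ray with a label $j'\neq j$. So there is an orientation-preserving piecewise linear circle homeomorphism $\alpha_n$ that equals $\vartheta_j(\theta)$ for $|\theta|\leq\pi/3$ and $\vartheta_{j'}(\theta-\pi)$ for $|\theta-\pi|\leq\pi/3$. Define
\[ h_n(w):=\Psi\bigl(|\xi|\,e^{i\alpha_n(\arg\xi)}\bigr),\qquad\xi=\frac{1+w}{1-w}. \]
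This is a quasiconformal homeomorphism of $\Ch$. It is conformal near $0,1/8,\infty,8$, and sends these points to $a_j,a_j',a_{j'},a_{j'}'$, respectively. The values $h_n(1)=\Psi(\infty)$ and $b:=h_n(-1)=\Psi(0)$ do not depend on $n$. Set
\[ \hat g:=h_n\circ\tilde g\qquad\text{on }W_n. \]

We have $|\arg\xi|<\pi/3$ for $w\in K\setminus\{1\}$, and $\xi$ changes sign when $w$ is replaced by $1/w$. Hence $h_{n-1}=h_n$ on a neighbourhood of $\tilde g(\ell_n)\setminus\{1\}$. So $\hat g$ is continuous, and near every point where $\tilde g\neq1$ it has the form $h_n\circ\tilde g$. The remaining points are isolated and therefore removable. Thus $\hat g$ is quasiregular and has finitely many critical values, and $b$ is not one of them.

If $\hat g\to a$ along a path to infinity, then the cluster set of $\tilde g$ along this path is connected and lies in the finite set $\{h_n^{-1}(a)\colon n\in\Z/2p\Z\}$. So $\tilde g$ converges along the path. By Step~2, the set of asymptotic values of $\hat g$ is $\{a_{j(n)}\colon n\notin\cut\}=A$. If $\delta_1=1$, then $\tilde g$ has no poles and $h_n(\infty)=a_1$ for all $n$, so $\hat g$ omits $a_1$.

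For sufficiently large $C$, we have $\mu_{\hat g}=\mu_g$ outside $Y_C\cup\D$. By Lemma~\ref{lem:area} and Proposition~\ref{prop:straight}, $\hat g$ has a straightening $f$. We have shown that $S(f)$ is finite and that $f$ satisfies (b) and (c).

\smallskip\noindent\emph{Step 4: Computing the deficiencies.}
The $b$-points of $\hat g$ are exactly the $(-1)$-points of $g$. Since $b\notin S(f)$ and $-1\notin S(f_0)$, Lemma~\ref{lem:regular} gives
\[ T(r,f)=N(r,b,f)+O(1)\qquad\text{and}\qquad T(r,f_0)=N(r,-1,f_0)+O(1). \]
Both straightening homeomorphisms are asymptotic to the identity. So, for every $\epsilon>0$, the characteristic $T(r,f)$ lies between $T((1-\epsilon)r,f_0)$ and $T((1+\epsilon)r,f_0)$, up to $O(\log r)$. As $T(r,f_0)$ is convex in $\log r$ and comparable to $\tau(r)$, it follows that
\begin{equation}\label{eq:sameT}
 T(r,f)=T(r,f_0)+o(\tau(r)).
\end{equation}
In particular, $f$ has order $p$, and $f\in\classS$.

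Suppose that $u_r\to V$ along a sequence $r\to\infty$, and let $z$ be a point of the unit circle where $V$ is finite and non-zero. By Proposition~\ref{prop:model}(b), $z$ lies in a sector $\Sigma_n$ with $(-1)^{n+1}V(z)>0$. Let $j=j(n)$. We have $f(rz)=\hat g(z_r)$, where $z_r=rz(1+o(1))$ and
\[ \log|g^{\pm1}(z_r)|=-(|V(z)|+o(1))\,\tau(r). \]
If $\delta_j>0$, then Lemma~\ref{lem:tiles}(a) and the conformality of the maps $h_n$ near $0$ and $\infty$ give
\[ -\log[f(rz),a_j]=(t_j|V(z)|+o(1))\,\tau(r). \]
If $\delta_j=0$, then $f(rz)$ is close to $a_j$ or to $a_j'$, according to the choice made in Step~2.

By Lemma~\ref{lem:arcs}, we may integrate these limits over the unit circle. Hence $m(r,a_j,f)/\tau(r)\to t_jm_j(V)$ when $\delta_j>0$. Together with \eqref{eq:sameT} and Lemma~\ref{lem:T}, this yields
\[ \delta(a_j,f)=t_j\kappa_j=\delta_j\qquad(0<\delta_j<1). \]
If $\delta_j=1$, then $a_j$ is omitted and has deficiency $1$. In the same way, $m(r,a,f)=o(\tau(r))$ for every other value $a$, with the possible exception of the values $a_j$ and $a_j'$ with $\delta_j=0$.

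To treat these, take $r=|c_k|$ with $k=3\cdot2^{m-1}$ and $m$ large. By Proposition~\ref{prop:model}(d), a bounded component $\Omega$ that contains $z_r$ contains a point $c_{k'}$ with $|k'-k|\leq2p$. So $\lfloor\log_2k'\rfloor=m$. It follows that $m(r,a_j,f)=o(\tau(r))$ along odd $m$, and $m(r,a_j',f)=o(\tau(r))$ along even $m$. Neither value is deficient, and (a) is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For sufficiency in (a), add the value $\infty$ with deficiency $1$ to the list, and apply Theorem~\ref{thm:main} with $A=\{\infty\}$. For (b), apply it with $A=\emptyset$. Conversely, by the defect relation, the stated inequalities can fail only if the total deficiency sum equals $2$. In that case, every deficient value is asymptotic \cite{EF1,Dr2}.
\end{proof}

\section{Further comments and questions}\label{sec:comments}

\subsection*{Topological invariance}
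The deficiencies of our examples are determined by their line-complexes. Indeed, let $f$ be as constructed in Section~\ref{sec:prescribing}, and suppose that $f_1\circ\phi=\psi\circ f$, where $f_1$ is meromorphic and $\phi$ and $\psi$ are orientation-preserving homeomorphisms. By lifting an isotopy relative to $S(f)$, as in \cite[Section~2]{ER}, we may assume that $\phi$ and $\psi$ are quasiconformal and that $\psi$ is conformal near $S(f)$. Up to a rescaling of the variable, $f_1$ is then a straightening of $\psi\circ\hat g$. This is the map that we obtain by using $\psi\circ\Psi$ instead of $\Psi$ in Step~3. Step~4 applies without change. So $f_1$ has order $p$, and $\delta(\psi(a),f_1)=\delta(a,f)$ for all $a$.

\subsection*{Deficiency one}
Theorem~\ref{thm:main} requires a value of deficiency $1$ to be asymptotic. For entire functions this is no loss, since $\infty$ is always an asymptotic value. For meromorphic functions it is a limitation of our method: each cut contributes a fixed positive proportion of the characteristic to a counting function.

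\begin{question}[Maximal deficiency]
Is there a meromorphic function $f\in\classS$ of finite order with a non-asymptotic value of deficiency $1$?
\end{question}

\subsection*{Small orders}
All of our examples have large integer order. The order must grow as the deficiency in Theorem~\ref{thm:two} approaches $1$. Indeed, Edrei and Fuchs \cite{EF1} showed that a finite value of an entire function is asymptotic once its deficiency is sufficiently close to $1$ in terms of the order. On the other hand, entire functions of order at most $1/2$ have no finite deficient values.

\begin{question}[Least order]
For which $\rho>1/2$ is there an entire function in $\classS$ of order $\rho$ with a non-asymptotic deficient value, and how large can its deficiency be?
\end{question}

\begin{thebibliography}{EOS}

\bibitem[Ar]{Ar} N.~U. Arakelyan, \emph{Entire functions of finite order with an infinite set of deficient values}, Dokl. Akad. Nauk SSSR \textbf{170} (1966), 999--1002.

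\bibitem[Bi1]{Bi1} C.~J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[Bi2]{Bi2} C.~J. Bishop, \emph{The order conjecture fails in $\classS$}, J. Anal. Math. \textbf{127} (2015), 283--302.

\bibitem[BL]{BL} J. Burkart and K. Lazebnik, \emph{Interpolation of power mappings}, Rev. Mat. Iberoam. \textbf{39} (2023).

\bibitem[Dr1]{Dr1} D. Drasin, \emph{The inverse problem of the Nevanlinna theory}, Acta Math. \textbf{138} (1977), 83--151.

\bibitem[Dr2]{Dr2} D. Drasin, \emph{Proof of a conjecture of F.~Nevanlinna concerning functions which have deficiency sum two}, Acta Math. \textbf{158} (1987), 1--94.

\bibitem[EF1]{EF1} A. Edrei and W.~H.~J. Fuchs, \emph{Valeurs d\'eficientes et valeurs asymptotiques des fonctions m\'eromorphes}, Comment. Math. Helv. \textbf{33} (1959), 258--295.

\bibitem[EF2]{EF2} A. Edrei and W.~H.~J. Fuchs, \emph{Bounds for the number of deficient values of certain classes of meromorphic functions}, Proc. London Math. Soc. \textbf{12} (1962), 315--344.

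\bibitem[ER]{ER} A. Epstein and L. Rempe-Gillen, \emph{On invariance of order and the area property for finite-type entire functions}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 573--599; arXiv:1304.6576.

\bibitem[Er]{Er} A.~E. Eremenko, \emph{The inverse problem of value-distribution theory for meromorphic functions of finite order}, Siberian Math. J. \textbf{27} (1986).

\bibitem[EL]{EL} A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[EOS]{EOS} A. Eremenko, I. Ostrovskii and M. Sodin, \emph{Anatolii Asirovich Gol'dberg}, Complex Variables Theory Appl. \textbf{37} (1998).

\bibitem[ES]{ES} A.~E. Eremenko and M.~L. Sodin, \emph{Iterations of rational functions and the distribution of the values of Poincar\'e functions}, J. Soviet Math. \textbf{58} (1992).

\bibitem[GO]{GO} A.~A. Goldberg and I.~V. Ostrovskii, \emph{Value distribution of meromorphic functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., 2008.

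\bibitem[Ha]{Ha} W.~K. Hayman, \emph{An integral function with a defective value that is neither asymptotic nor invariant under change of origin}, J. London Math. Soc. \textbf{28} (1953), 369--376.

\bibitem[LV]{LV} O. Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[Ne]{Ne} R. Nevanlinna, \emph{Le th\'eor\`eme de Picard--Borel et la th\'eorie des fonctions m\'eromorphes}, Gauthier-Villars, Paris, 1929.

\bibitem[Sch]{Sch} Mme L. Schwartz, \emph{Exemple d'une fonction m\'eromorphe ayant des valeurs d\'eficientes non asymptotiques}, C.~R. Acad. Sci. Paris \textbf{212} (1941), 382--384.

\bibitem[Se]{Se} H.~L. Selberg, \emph{Eine Ungleichung der Potentialtheorie und ihre Anwendung in der Theorie der meromorphen Funktionen}, Comment. Math. Helv. \textbf{18} (1946), 309--326.

\bibitem[Te]{Te} O. Teichm\"uller, \emph{Vermutungen und S\"atze \"uber die Wertverteilung gebrochener Funktionen endlicher Ordnung}, Deutsche Math. \textbf{4} (1939), 163--190.

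\end{thebibliography}

\end{document}
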